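\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=430pt,hmarginratio=1:1]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\us}{u_{\star}}
\newcommand{\vs}{v_{\star}}
\renewcommand{\Re}{\mathrm{Re}\,}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}
\allowdisplaybreaks

\begin{document}
\title{Filament Dynamics of Scroll Waves in Reaction Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider reaction diffusion systems
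\[ u_t=A\triangle u+f(u),\quad x\in\R^3, \]
which have a linearly stable straight scroll wave. The eigenvalues of
$A\in\R^{N,N}$ have positive real part and $f$ is smooth. No variational
structure, comparison principle or gauge symmetry is assumed. We bend the axis
of the wave into an arbitrary closed curve or link of size $\e^{-1}$ and prove
that this filament moves by
\[ \partial_\tau X=\gamma_1\partial_s^2X+\gamma_2\,\partial_sX\times\partial_s^2X,
   \quad \tau=\e^2t, \]
while the phase of rotation obeys a viscous Hamilton-Jacobi equation. These are
the laws derived formally by Keener and by Biktashev, Holden and Zhang. They are
justified with an error $O(\e)$ on the full time scale $\e^{-2}$. If the cross
section is a localized rotating wave, the result holds for the Cauchy problem in
$\R^3$ without further conditions. If it is an Archimedean spiral, the result
holds for as long as the wavelength in a shell at distance $O(|\log\e|)$ from
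the filament stays close to that of the spiral. Applications include shrinking
and drifting rings and knotted waves of every type.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with three-dimensional solutions of the system
\begin{equation}\label{RD}
 u_t=A\triangle u+f(u),\quad x\in\R^3,\ t>0,
\end{equation}
with diffusion matrix $A\in\R^{N,N}$ and nonlinearity $f:\R^N\to\R^N$. Suppose
that the same system in the plane has a rotating wave
\[
 \us(y,t)=\vs(e^{-\omega tJ}y),\quad y\in\R^2,\qquad
 J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \omega\ne0 .
\]
With the angular derivative $\partial_\phi=Jy\cdot\nabla$, its profile solves
\begin{equation}\label{profile}
 A\triangle\vs+\omega\partial_\phi\vs+f(\vs)=0,\quad y\in\R^2 .
\end{equation}
The profile may be localized, like a spinning soliton, or it may be an
Archimedean spiral. Regarded as a function on $\R^3$, $\us$ is a \emph{straight
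scroll wave}. Bending its axis into a closed curve, the \emph{filament}, gives
the scroll rings and knots of excitable media \cite{WS}. Localized cross
sections give knotted tubes such as those computed in laser models \cite{VFR}.

In general these patterns do not rotate rigidly, because the filament moves.
Keener \cite{K} derived equations for this motion by formal asymptotics. After
averaging over a rotation, Biktashev, Holden and Zhang \cite{BHZ} found that a
filament of small curvature $\kappa$ has velocity $\gamma_1\kappa$ along its
principal normal and $\gamma_2\kappa$ along its binormal. The coefficient
$\gamma_1$ is called the \emph{filament tension}. Further terms, among them the
effect of curvature on the frequency, were computed in \cite{DV}. These
equations are the standard description of scroll wave dynamics. To our knowledge
they have not been derived rigorously from \eqref{RD}.

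Our aim is to give such a derivation. We place $\vs$ in every normal plane of a
link of size $\e^{-1}$ and follow the solution for times of order $\e^{-2}$.
During this time the filament changes its shape by an amount comparable to its
size. We show that position and phase agree with the formal prediction up to
$O(\e)$, on every interval on which the predicted filament stays smooth and
embedded. The main hypothesis is linear stability of the straight scroll wave.

The rigorous theory of rotating waves has mostly dealt with a single wave and
its Euclidean images. Center manifolds were constructed in \cite{SSW}, and
nonlinear stability of localized planar waves was proved in \cite{BL}. With
dynamics in higher dimensions in view, Beyn and Otten \cite{BO1,BO2} proved
exponential decay of localized waves, of their eigenfunctions and of the adjoint
eigenfunctions. They named spiral and scroll waves as the principal open cases.
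For planar spirals, Sandstede and Scheel \cite{SS} developed the spectral theory
in exponentially weighted spaces and showed that the adjoint eigenfunctions are
localized, as had been observed in \cite{BEB}. This localization makes a local
law of motion possible, and we use it throughout. Motion of filaments by
curvature is known for the real Ginzburg-Landau equation \cite{BOS}, where there
is an energy and the cross section does not rotate. Our general strategy, an
approximate solution of high order combined with a linear estimate, is the one
used for interfaces in \cite{dMS} and for wave trains in \cite{DSSS}.

The two kinds of cross section lead to results of different strength. For
localized waves we obtain an unconditional theorem in $\R^3$. An Archimedean
scroll emits waves which collide far from the filament, and it can be overrun by
waves from a faster source. We do not analyze these collisions. Instead we prove
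that the law is valid until the \emph{wavelength} in a shell around the filament
has changed by a fixed amount. This condition does not involve the phase of the
waves, and nothing is assumed outside the shell. We show that solutions
satisfying it exist in a tube around the filament, but we do not prove it for
the Cauchy problem in $\R^3$. Nor do we verify linear stability for a particular
system; see \cite{HH} for numerical spectra of scroll waves.

\section{Assumptions and main results}

\subsection{Assumptions}

\begin{assumption}
The system and the planar wave satisfy:
\begin{itemize}
\item[(A1)] $\Re\sigma(A)>0$ and $f\in C^\infty(\R^N,\R^N)$.
\item[(A2)] $\vs$ is a bounded classical solution of \eqref{profile}, and there
is $\Lambda>0$ such that
\[ \vs(y)-\vs(y-\Lambda y/|y|)\to0\quad\text{as }|y|\to\infty . \]
\end{itemize}
\end{assumption}

After a linear change of the dependent variable we may assume $A+A^T>0$. The
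\textbf{far field condition} (A2) holds for Archimedean spirals with wavelength
$\Lambda$, and for localized waves with any $\Lambda$. Since $\us$ is a bounded
entire solution of a parabolic system, all its derivatives are bounded.

Let $p=2\pi/|\omega|$ be the period, and set
\[
 \M=\partial_t-A\triangle_y-Df(\us),\qquad
 Z=(Z_1,Z_2,Z_3)=(\partial_1\us,\partial_2\us,\partial_\phi\us).
\]
Note that $Z_3=-\omega^{-1}\partial_t\us$ and $\M Z_j=0$. For $\eta\ge0$ let
$L^2_\eta$ be the space on $\R^2$ with norm
$\|w\|_\eta=\|e^{-\eta\sqrt{1+|y|^2}}w\|_{L^2}$, and define $H^{\pm1}_\eta$ with
the same weight. Perturbations of the straight scroll wave with axial wave
number $\ell$ solve $(\M+\ell^2A)w=0$. We denote the evolution operator of this
equation by $E_\ell(t,s)$. Its period map is
\[
 \Phi_\ell=E_\ell(p,0)=e^{p(\cL-\ell^2A)},\qquad
 \cL=A\triangle+\omega\partial_\phi+Df(\vs).
\]

\begin{assumption}
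There is $\eta_0>0$ such that in $L^2_\eta$, for every $0<\eta\le\eta_0$:
\begin{itemize}
\item[(A3)] $1$ is an isolated eigenvalue of $\Phi_0$ of algebraic multiplicity
three, its eigenspace has the basis $Z_j(\cdot,0)$, $j=1,2,3$, and the remaining
spectrum lies in the open unit disk.
\item[(A4)] For $\ell\ne0$ the spectrum of $\Phi_\ell$ lies in the open unit disk.
\end{itemize}
\end{assumption}

We call (A3) the \textbf{planar} and (A4) the \textbf{transverse stability
condition}. For spirals the weight expresses that disturbances are transported
outward. We use the period map because the spectral mapping theorem can fail for
spirals, see \cite[Section 3.8]{SS}. For localized waves both conditions reduce
to statements on eigenvalues (Lemma \ref{lem:loc}).

By (A3), $\Phi_0^n$ converges in norm to a projection of rank three, which does
not depend on $\eta$. Write $(g,h)=\int_{\R^2}g\cdot h\,dy$. The projection is
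represented by $p$-periodic solutions $\psi=(\psi_1,\psi_2,\psi_3)$ of the
adjoint equation with $(\psi_i,Z_j)=\delta_{ij}$ and
$e^{\eta_0|y|}\psi_i\in L^2$, the \emph{response functions}. By interior
regularity, $\psi$ and all its derivatives are $O(e^{-\eta_0|y|})$. We put
$\Pi w=(\psi,w)\cdot Z$ and $w^\perp=w-\Pi w$. Then $\Pi$ commutes with $\M$,
and for $t\ge s$ and $0<\eta\le\eta_0$
\begin{equation}\label{decay}
 (\psi,\M w)=\partial_t(\psi,w),\qquad
 \|E_0(t,s)w^\perp\|_\eta\le C_\eta e^{-c_\eta(t-s)}\|w^\perp\|_\eta .
\end{equation}
A bar denotes the mean over one period in $t$. The substitution
\begin{equation}\label{sym}
 (y,t)\mapsto(e^{\alpha J}y,\,t+\alpha/\omega),\quad\alpha\in\R,
\end{equation}
leaves $\us$, $\M$ and $Z_3$ invariant and rotates the pair $(Z_1,Z_2)$. Hence
there are real numbers $\gamma_1,\gamma_2,\gamma_3$ with
\begin{equation}\label{Gamma}
 \big(\,\overline{(\psi_i,AZ_j)}\,\big)_{i,j}
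 =\begin{pmatrix}\Gamma&0\\0&\gamma_3\end{pmatrix},\qquad
 \Gamma=\gamma_1I+\gamma_2J .
\end{equation}
We also set $\gamma_4=-\overline{(\psi_3,A\partial_\phi^2\us)}$. A fifth
constant $\gamma_5$, which again depends only on the system and the planar wave,
is defined in \eqref{gamma5}.

\begin{assumption}
The filament tension and the phase diffusion are positive:
\begin{itemize}
\item[(A5)] $\gamma_1>0$ and $\gamma_3>0$.
\end{itemize}
\end{assumption}

\subsection{Main results}

\begin{definition}
Let $\Sigma$ be a finite disjoint union of circles. A \textbf{moving framed
link} consists of a smooth family of embeddings $X(\cdot,\tau):\Sigma\to\R^3$,
$0\le\tau\le T$, and smooth orthonormal fields $e_1,e_2$ with
$e_1\times e_2=e_3:=\partial_sX$. Here $s$ is arc length. By $\partial_\tau$ we
mean the derivative along trajectories normal to the curves. For $i=1,2$ we set
\[
 k_i=\partial_se_3\cdot e_i,\quad V_i=\partial_\tau X\cdot e_i,\quad
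 \beta_i=\partial_\tau e_3\cdot e_i,\quad
 \theta=\partial_se_1\cdot e_2,\quad \Omega=\partial_\tau e_1\cdot e_2 .
\]
The link solves the \textbf{filament equations} if
\begin{equation}\label{fil}
 V=\Gamma k,\qquad
 \Omega=\gamma_3\partial_s\theta+\gamma_4\theta^2+\gamma_5|k|^2 .
\end{equation}
\end{definition}

The first equation reads
$\partial_\tau X=\gamma_1\partial_s^2X+\gamma_2\partial_sX\times\partial_s^2X$.
The second one expresses the shift $\Omega$ of the frequency through the twist
$\theta$ and the curvature $|k|$. Given a moving framed link, we parametrize it
so that $\sigma\in\Sigma$ is constant along normal trajectories, and we
introduce \textbf{tube coordinates}
\begin{equation}\label{coord}
 x=\e^{-1}X+y_1e_1+y_2e_2,\qquad U(\sigma,y,t)=u(x,t),
\end{equation}
where $X,e_1,e_2$ are evaluated at $(\sigma,\e^2t)$. They are valid for
$|y|\le c/\e$. Let
\[
 L=16|\log\e|/\eta_0,\qquad
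 \mathcal T(t_1)=\{(x,t):\ |y|\le L,\ 0\le t\le t_1\}.
\]
A solution on $\mathcal T(t_1)$ is a continuous function which solves \eqref{RD}
classically for $|y|<L$ and $t>0$. It need not be defined elsewhere.

\begin{theorem}[Motion of scroll wave filaments]\label{thm:main}
Let {\rm(A1)--(A5)} hold, and let $(X,e_1,e_2)$ be a moving framed link which
solves \eqref{fil} on $[0,T]$. Then there are $M,\delta,C,\e_0>0$ such that the
following statements hold for $0<\e<\e_0$.

{\bf(1)} Let $t_1\le T\e^{-2}$, and let $u$ be a solution on $\mathcal T(t_1)$
with
\begin{align}
 &|U(\sigma,y,0)-\vs(y)|\le\e^8 &&\text{for }|y|\le L,\label{init}\\
 &|U(\sigma,y,t)-U(\sigma,y-\Lambda y/|y|,t)|\le\delta
   &&\text{for }L-M\le|y|\le L,\ 0\le t\le t_1.\label{wave}
\end{align}
Then
\begin{equation}\label{concl}
 |U(\sigma,y,t)-\vs(e^{-\omega tJ}y)|\le C\e^{1-|y|/L}
 \quad\text{on }\mathcal T(t_1).
\end{equation}

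{\bf(2)} There is a solution on $\mathcal T(T\e^{-2})$ with
$U(\sigma,y,0)=\vs(y)$ which satisfies \eqref{wave}, and hence \eqref{concl},
for $t_1=T\e^{-2}$.
\end{theorem}

At bounded distance from the filament the error in \eqref{concl} is $O(\e)$,
although the filament travels a distance of order $\e^{-1}$. We call
\eqref{wave} the \textbf{wavelength condition}. It holds at $t=0$ by (A2). Since
the theorem is local, it applies on any domain containing the tube and with any
boundary conditions.

For localized waves the wavelength condition is not needed.

\begin{assumption}
The profile $\vs$ is a classical solution of \eqref{profile} which is not
radially symmetric, and:
\begin{itemize}
\item[(A6)] There is a zero $v_\infty$ of $f$ with
$|\vs(y)-v_\infty|\le Ce^{-c|y|}$ and $\Re\sigma(Df(v_\infty)-\xi^2A)<0$ for all
$\xi\in\R$.
\item[(A7)] In $L^2(\R^2)$, the only eigenvalues of $\cL$ with $\Re\lambda\ge0$
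are $0,\pm i\omega$, and they are algebraically simple. For $\ell\ne0$ the
operator $\cL-\ell^2A$ has no eigenvalue with $\Re\lambda\ge0$.
\end{itemize}
\end{assumption}

Under the hypotheses of \cite{BO1}, every localized wave satisfies (A6). We show
in Lemma \ref{lem:loc} that (A1), (A6), (A7) imply (A2)--(A4) for small
$\eta_0$, so that the constants $\gamma_j$ are defined. Let $\tilde\chi(y)$ be a
radial cut-off function with uniformly bounded derivatives, equal to $1$ for
$|y|\le L$ and to $0$ for $|y|\ge L+1$.

\begin{theorem}[Filaments of localized rotating waves]\label{thm:loc}
Let {\rm(A1)} and {\rm(A5)--(A7)} hold, and let $(X,e_1,e_2)$ be a moving framed
link which solves \eqref{fil} on $[0,T]$. Define
$u_\e=v_\infty+\tilde\chi(\us-v_\infty)$ in tube coordinates, and
$u_\e=v_\infty$ for the remaining $x\in\R^3$. If $\e$ is small and $u_0$ is
uniformly continuous with $\|u_0-u_\e(0)\|_\infty\le\e^8$, then the solution of
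\eqref{RD} with $u(0)=u_0$ exists on $[0,T\e^{-2}]$, and
\[ \|u(t)-u_\e(t)\|_{L^\infty(\R^3)}\le C\e,\qquad 0\le t\le T\e^{-2}. \]
\end{theorem}

\subsection{Outline of proof}

\textbf{Approximate solution.} In Section \ref{sec:app} we solve \eqref{RD} in
the tube to any order in $\e$. The filament equations are the first two
solvability conditions.

\textbf{Control of the core.} Curvature perturbs the linearization at the
straight scroll wave by terms of size $\e$. Acting on the three neutral modes
for a time $\e^{-2}$, they could cause growth by a factor $e^{c/\e}$. In Section
\ref{sec:lin} we remove them by a change of variables. It exists because, to
first order, curvature acts as a constant drift, and a constant drift preserves
the translation invariance of the planar problem in space and time.

\textbf{Control of the far field.} The estimate for the core requires the error
to be small in the whole tube. By Lemma \ref{lem:far}, errors in the far field
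decay exponentially toward the filament. By the wavelength condition, the error
is almost periodic in the radial direction. These two facts are compatible only
if the error is small (Section \ref{sec:proof}).

\section{Linearization at the straight scroll wave}

We assume (A1)--(A5) in Sections 3--5. Two standard facts on parabolic systems
$W_t=A\triangle W+QW+r$ with bounded $Q$ are used, see \cite{E}. First, the
Green's matrix in $\R^3$ satisfies
\begin{equation}\label{gauss}
 |G(x,s+t;x',s)|+t^{1/2}|\nabla_{x'}G(x,s+t;x',s)|
 \le Ct^{-3/2}e^{Ct-c|x-x'|^2/t}.
\end{equation}
Second, $|W(x,t)|$ is bounded by a constant times the $L^2$-norm of $W$ on a
backward unit cylinder plus the supremum of $|r|$ there. If the cylinder meets
the initial time, the supremum of the data has to be added. This \emph{local
estimate} also holds for uniformly parabolic systems with smooth bounded
coefficients in the terms containing derivatives.

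\subsection{Solvability of the planar problem}

Let $\cS$ be the set of smooth functions $F(y,t,\sigma,\tau)$ which are
$p$-periodic in $t$ and whose derivatives of all orders are $O(e^{\eta|y|})$ for
every $\eta>0$. Let $\cS_0$ be the set of smooth functions $B(y,t,\sigma)$,
$t\ge0$, such that for every $\eta>0$ each derivative is $O(e^{\eta|y|-ct})$
with some $c>0$. Both sets are closed under products, differentiation and
multiplication by polynomials in $y$. The set $\cS_0$ is also closed under
multiplication by $t$ and by $F|_{\tau=0}$ with $F\in\cS$.

\begin{lemma}[Periodic and decaying solutions]\label{lem:solv}
{\bf(1)} If $F\in\cS$ and $\overline{(\psi,F)}=0$, there is a unique $U\in\cS$
with $\M U=F$ and $\overline{(\psi,U)}=0$.

{\bf(2)} Let $F\in\cS$ and $H\in\cS_0$. The solution of $\M B=H$ with
$B|_{t=0}=F|_{t=\tau=0}$ belongs to $\cS_0$, provided that
$(\psi,F)|_{t=\tau=0}+\int_0^\infty(\psi,H)\,dt=0$.
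\end{lemma}

\begin{proof}
We use \eqref{decay}. In (1), $(\psi,U)$ is the primitive of $(\psi,F)$ with
mean zero, and $U^\perp(t)=\int_{-\infty}^tE_0(t,s)F^\perp(s)\,ds$. In (2), we
have $(\psi,B)(t)=-\int_t^\infty(\psi,H)\,ds$, and $B^\perp$ decays by Duhamel's
formula. These formulas give the required bounds in every $L^2_\eta$ and may be
differentiated in the parameters $\sigma,\tau$. Parabolic regularity gives the
pointwise bounds.
\end{proof}

\subsection{Energy estimates on long cylinders}

From now on we fix
\begin{equation}\label{rates}
 \eta=\eta_0/2,\quad\mu=\eta_0/4,\quad\eta'=\eta_0/64,\quad\text{so that}\quad
 e^{\eta L}=\e^{-8},\quad e^{\mu L}=\e^{-4},\quad e^{\eta'L}=\e^{-1/4}.
\end{equation}
Let $z$ vary in a finite union $\T$ of circles of length at least one, and let
$I=[t_0,t_1]$. Put $\cH=L^2(\T;L^2_\eta)$ and
$\cH^{\pm1}=L^2(\T;H^{\pm1}_\eta)$. With all time norms taken over $I$, define
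\begin{align*}
 \|w\|_\Y&=\|w\|_{L^\infty\cH}+\|\partial_zw\|_{L^2\cH}+\|w^\perp\|_{L^2\cH^1},\\
 \|F\|_*&=\inf\big\{\|F_1\|_{L^1\cH}+\|F_2\|_{L^2\cH}+\|F_3\|_{L^2\cH^{-1}}
   +\|(\psi,F_3)\|_{L^1L^2(\T)}\big\}.
\end{align*}
The infimum is taken over all decompositions $F=F_1+\partial_zF_2+F_3$.

\begin{lemma}[Uniform energy estimate]\label{lem:energy}
There is a constant $C$, independent of $\T$ and $I$, such that
$(\M-A\partial_z^2)w=F$ implies $\|w\|_\Y\le C(\|w(t_0)\|_\cH+\|F\|_*)$.
\end{lemma}

\begin{proof}
We move $\Pi F_3$ into $F_1$. By Duhamel's formula and Minkowski's inequality,
the estimate for $F_1$ follows from that for initial data. After a Fourier
expansion in $z$ it remains to consider
\[ (\M+\ell^2A)w=i\ell F_2+F_3,\qquad \Pi F_3=0, \]
and to show, uniformly in $\ell$, that
\begin{equation}\label{mode}
 \|w\|_{L^\infty L^2_\eta}+|\ell|\|w\|_{L^2L^2_\eta}+\|w^\perp\|_{L^2H^1_\eta}
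 \le Cd,
\end{equation}
where
$d=\|w(t_0)\|_\eta+\|F_2\|_{L^2L^2_\eta}+\|F_3\|_{L^2H^{-1}_\eta}$.

1. \emph{Wave numbers $|\ell|\ge\ell_0>0$.} Since $A+A^T>0$, we have
\begin{equation}\label{garding}
 \tfrac{d}{dt}\|w\|_\eta^2+c\big(\|w\|_{H^1_\eta}^2+\ell^2\|w\|_\eta^2\big)
 \le C\big(\|w\|_\eta^2+\|F_2\|_\eta^2+\|F_3\|_{H^{-1}_\eta}^2\big).
\end{equation}
The operators $E_\ell$ decay exponentially, uniformly for $|\ell|\ge\ell_0$. For
large $|\ell|$ this follows from \eqref{garding}. On compact sets it follows
from (A4) and the norm continuity of $\Phi_\ell$. Let $w_1$ solve the problem
with $\M$ replaced by $\M+K$. For large $K$, \eqref{garding} gives
$\|w_1\|_{L^2L^2_\eta}\le Cd$. The difference $w-w_1$ has zero data and forcing
$Kw_1$. Exponential decay and Young's inequality give
$\|w\|_{L^2L^2_\eta}\le Cd$. Now \eqref{mode} follows by integrating
\eqref{garding}.

2. \emph{Wave numbers $|\ell|\le\ell_0$.} The argument of step 1 applies to
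$E_0$ on the kernel of $\Pi$, by \eqref{decay}. From
$\M w^\perp=(-\ell^2Aw+i\ell F_2)^\perp+F_3$ we get
\[
 \|w^\perp\|_{L^\infty L^2_\eta}+\|w^\perp\|_{L^2H^1_\eta}
 \le C\big(d+\ell^2\|w\|_{L^2L^2_\eta}\big).
\]
The vector $a=(\psi,w)$ solves
\[
 a_t=-\ell^2\big((\psi_i,AZ_j)\big)_{i,j}\,a-\ell^2(\psi,Aw^\perp)+i\ell(\psi,F_2).
\]
By \eqref{Gamma} and (A5), the period map of the homogeneous equation has norm
at most $1-c\ell^2$ if $\ell_0$ is small. Its evolution operator is therefore
bounded by $Ce^{-c\ell^2(t-s)}$, and
\[
 \|a\|_{L^\infty}+|\ell|\|a\|_{L^2}\le C\big(d+|\ell|\|w^\perp\|_{L^2L^2_\eta}\big).
\]
For small $\ell_0$ the two estimates combine to give \eqref{mode}.
\end{proof}

\subsection{A pointwise estimate in the far field}

In this subsection $x=(y,z)\in\R^2\times\R$.

\begin{lemma}[Inward decay]\label{lem:far}
There are $T_0,M_0,\rho_0,\delta_0,C_0>0$ with the following property. Let
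$x_0=(y_0,z_0)$ with $|y_0|\ge\rho_0$, let $t>0$ and $s=\max\{0,t-T_0\}$.
Suppose that
\[
 W_t=A\triangle W+QW+r,\quad |Q-Df(\us)|\le\delta_0
 \quad\text{on }\mathcal Z=B_{M_0}(x_0)\times[s,t].
\]
Then, with the last term present only if $s=0$,
\[
 |W(x_0,t)|\le\tfrac14\sup_{\mathcal Z}e^{-\mu(|y|-|y_0|)}|W|
 +C_0\sup_{\mathcal Z}|r|+C_0\sup_{B_{M_0}(x_0)}|W(\cdot,0)| .
\]
\end{lemma}

\begin{proof}
Let $E$ be the evolution operator of $w_t=A\triangle w+Df(\us)w$ on $\R^3$.

1. \emph{Data far from the axis.} If $g$ vanishes for $|y|\le\rho$, then in the
norm of $L^2(\R;L^2_\mu)$
\begin{equation}\label{farL2}
 \|E(s+t,s)g\|\le C\big(e^{-ct}+e^{Ct-\mu\rho}\big)\|g\|.
\end{equation}
By Plancherel's theorem it suffices to prove this for $w=E_\ell g$, uniformly in
$\ell$. For $|\ell|\ge\ell_0$ we have uniform exponential decay in $L^2_\mu$, as
in the previous proof. For $|\ell|\le\ell_0$ the energy inequality in
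$L^2_{\eta_0}$ gives
\[
 \|\Pi w(s+t)\|_\mu\le C\|w(s+t)\|_{\eta_0}\le Ce^{Ct}\|g\|_{\eta_0}
 \le Ce^{Ct-\mu\rho}\|g\|_\mu .
\]
Moreover $\M w^\perp=-\ell^2(Aw^\perp+A\Pi w)^\perp$. If $\ell_0$ is small,
\eqref{decay} and Gronwall's lemma give the bound for $w^\perp$.

2. \emph{Pointwise contraction.} Let $|g|\le e^{\mu(|y|-|y_0|)}$ and $T_0\ge2$.
Split $g$ at $|x-x_0|=C_1T_0$. If $C_1$ is large, the outer part contributes at
most $Ce^{-T_0}$ to $E(t,t-T_0)g(x_0)$, by \eqref{gauss}. The inner part has
norm at most $CT_0^{3/2}e^{-\mu|y_0|}$. We apply \eqref{farL2} to it for a time
$T_0-1$, and \eqref{gauss} for the last unit of time. This gives
\[
 |E(t,t-T_0)g(x_0)|\le Ce^{-T_0}+CT_0^{3/2}\big(e^{-cT_0}+e^{CT_0-\mu|y_0|}\big).
\]
Choose first $T_0$ and then $\rho_0$ so that this is at most $1/8$.

3. \emph{Localization.} Let $\zeta$ be a cut-off function supported in
$B_{M_0}(x_0)$ and equal to one on $B_{M_0-1}(x_0)$. We apply Duhamel's formula
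with $E$ to $\zeta W$ on $[s,t]$. The forcing is
\[
 (Q-Df(\us))\zeta W+\zeta r-2A\,\mathrm{div}(W\nabla\zeta)+AW\triangle\zeta .
\]
Let $S$ be the weighted supremum in the assertion. By \eqref{gauss}, for large
$M_0$ the forcing contributes at most
$C(T_0)\big((\delta_0+e^{-M_0})S+\sup|r|\big)$. The data contribute at most
$S/8$ if $s>0$, by step 2, and at most $C(T_0)\sup|W(\cdot,0)|$ if $s=0$. It
remains to take $M_0$ large and $\delta_0$ small.
\end{proof}

\section{Approximate solutions along a curved filament}\label{sec:app}

\subsection{The equation in tube coordinates}

Consider \eqref{coord} for an arbitrary moving framed link, and put
$m=1-\e k\cdot y$ and $\mathcal D=\partial_s-\theta\partial_\phi$. From
$\partial_se_1=-k_1e_3+\theta e_2$ and $\partial_se_2=-k_2e_3-\theta e_1$ we find
\[
 e_i\cdot\nabla_x=\partial_{y_i},\quad \mathrm{div}\,e_i=-\e k_i/m\quad(i=1,2),
 \qquad e_3\cdot\nabla_x=\e m^{-1}\mathcal D,\quad \mathrm{div}\,e_3=0 .
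\]
A point with fixed $(\sigma,y)$ has the normal velocity components
$\e V+\e^2\Omega Jy$ and the tangential component $-\e^2\beta\cdot y$. Thus
\eqref{RD} becomes $U_t=\mathcal AU+f(U)$ with
\begin{equation}\label{tube}
 \mathcal A=A\triangle_y+\e(V-m^{-1}Ak)\cdot\nabla+\e^2\Omega\partial_\phi
 +\e^2A(m^{-1}\mathcal D)^2-\e^3m^{-1}(\beta\cdot y)\mathcal D .
\end{equation}
Here $\nabla=\nabla_y$, and $Ak\cdot\nabla$ stands for
$A(k_1\partial_1+k_2\partial_2)$.

\subsection{Expansion to arbitrary order}

\begin{proposition}[Approximate solution]\label{prop:app}
Let $(X,e_1,e_2)$ solve \eqref{fil} on $[0,T]$. There are $U_j\in\cS$ and
$B_j\in\cS_0$, $j\ge1$, with
\begin{equation}\label{U1}
 \M U_1=(V-Ak)\cdot\nabla\us ,
\end{equation}
such that for every $n$ the function
\[ U^a=\us+\sum_{j=1}^n\e^j\big(U_j|_{\tau=\e^2t}+B_j\big) \]
equals $\vs$ at $t=0$, and its residual $r=U^a_t-\mathcal AU^a-f(U^a)$ satisfies
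$|r|\le C\e^n$ for $|y|\le2L$ and $0\le t\le T\e^{-2}$.
\end{proposition}

\begin{proof}
We first expand along an arbitrary link (step 1). Then we correct the given link
so that all solvability conditions hold (steps 2, 3), and we add an initial
layer (step 4). In these steps all series are formal power series in $\e$.

1. \emph{An arbitrary link.} Treat $t$ and $\tau$ as independent, and let
\[ \mathcal R(U)=(\partial_t+\e^2\partial_\tau)U-\mathcal AU-f(U). \]
For $U=\us+\sum_{j\ge1}\e^j\tilde U_j$, the coefficient of $\e^j$ in
$\mathcal R(U)$ is $\M\tilde U_j-F_j$, where $F_j$ involves only the
$\tilde U_i$ with $i<j$. Put
$\varrho_j=(\varrho_j',\varrho_j'')=-\overline{(\psi,F_j)}\in\R^2\times\R$.
Define $\tilde U_j\in\cS$ by Lemma \ref{lem:solv}(1) as the solution of
$\M\tilde U_j=F_j+\varrho_j\cdot Z$. Then
\[ \mathcal R(U)=\sum_{j\ge1}\e^j\varrho_j\cdot Z . \]
By induction, $\tilde U_j$ and $\varrho_j$ are polynomials in
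$k,V,\beta,\theta,\Omega$ and their derivatives, with coefficients independent
of the link. From \eqref{tube},
\begin{align*}
 F_1&=(V-Ak)\cdot\nabla\us,\qquad
 F_2=\Omega Z_3-(\partial_s\theta)AZ_3+\theta^2A\partial_\phi^2\us+q,\\
 q&=(V-Ak)\cdot\nabla\tilde U_1+\tfrac12D^2f(\us)[\tilde U_1,\tilde U_1]
    -(k\cdot y)Ak\cdot\nabla\us .
\end{align*}
The term $q$ is quadratic in $(k,V)$. By the symmetry \eqref{sym}, a rotation of
$k$ and $V$ rotates $\varrho_2'$ and leaves $\varrho_2''$ unchanged. Since $F_2$
is even in $(k,V)$, the rotation by $\pi$ shows $\varrho_2'=0$. Together with
\eqref{Gamma} we obtain
\[
 \varrho_1=(\Gamma k-V,\,0),\qquad
 \varrho_2=\big(0,\ \gamma_3\partial_s\theta+\gamma_4\theta^2+q_0(k,V)-\Omega\big).
\]
Here $q_0$ is a rotation invariant quadratic form, and it defines $\gamma_5$:
\begin{equation}\label{gamma5}
 q_0(k,V)=-\overline{(\psi_3,q)},\qquad q_0(k,\Gamma k)=\gamma_5|k|^2 .
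\end{equation}
Consequently $\mathcal R(U)=0$ is equivalent to
\begin{equation}\label{solvab}
 V-\Gamma k=\sum_{j\ge3}\e^{j-1}\varrho_j',\qquad
 \Omega-\gamma_3\partial_s\theta-\gamma_4\theta^2-q_0(k,V)
 =\sum_{j\ge3}\e^{j-2}\varrho_j''.
\end{equation}
For $\e=0$ these are the filament equations.

2. \emph{Correction of the link.} We replace the given curve by
$X+\xi_1e_1+\xi_2e_2$. Its frame is obtained by orthonormalizing $e_1,e_2$
against the new tangent and then rotating by an angle $\alpha$. We take
\[ \xi=\sum_{j\ge1}\e^{j+1}\xi^{(j)},\qquad \alpha=\sum_{j\ge1}\e^j\alpha^{(j)}. \]
The first equation in \eqref{solvab} then holds up to $O(\e^2)$. The order
$\e^{j+1}$ of the first equation and the order $\e^j$ of the second have the
form
\begin{align*}
 \partial_\tau\xi^{(j)}
  &=\Gamma\partial_s^2\xi^{(j)}+c_1\partial_s\xi^{(j)}+c_0\xi^{(j)}+h_j',\\
 \partial_\tau\alpha^{(j)}
  &=\gamma_3\partial_s^2\alpha^{(j)}+2\gamma_4\theta\,\partial_s\alpha^{(j)}+h_j''.
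\end{align*}
The smooth matrices $c_0,c_1$ depend on the given link, and $h_j',h_j''$ depend
only on the pairs $(\xi^{(i)},\alpha^{(i)})$ with $i<j$. Indeed, a rotation of
the frame adds $\partial_s\alpha$ to $\theta$ and $\partial_\tau\alpha$ to
$\Omega$, leaves $q_0$ unchanged, and merely rotates $V-\Gamma k=O(\e^2)$. By
(A5) these are linear parabolic systems on $\Sigma$. They have smooth solutions
on $[0,T]$ for arbitrary smooth initial values.

3. \emph{Return to the given link.} The tube coordinates $(\sigma',y')$ of the
corrected link are related to those of the given link by a map
$(\sigma,\e y)\mapsto(\sigma',\e y')$ which is smooth in $\e$ and equals the
identity for $\e=0$. Since $\xi=O(\e^2)$, both $\sigma'-\sigma$ and $y'-y$ are
power series in $\e$ without constant term, and their coefficients are
polynomials in $y$. The coefficient of $\e^j$ in $y'$ equals
$-\xi^{(j)}-\alpha^{(j)}Jy$ plus terms determined by earlier pairs. We insert
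this into the series of step 1 for the corrected link and expand again. The
result is a series $\us+\sum\e^jU_j$, $U_j\in\cS$, which solves
$\mathcal R(U)=0$ for the given link. In particular \eqref{U1} holds. Moreover
\begin{equation}\label{free}
 U_j=-\xi^{(j)}\cdot\nabla\us-\alpha^{(j)}Z_3
     +\text{terms determined by earlier pairs}.
\end{equation}

4. \emph{Initial layer.} Add $\sum\e^jB_j$ to this series. In all terms of the
equation which contain some $B_i$, expand the remaining factors in powers of
$\tau=\e^2t$. At order $\e^j$ we find
\[ \M B_j=H_j,\qquad B_j|_{t=0}=-U_j|_{t=\tau=0}, \]
where $H_j$ is determined by the $U_i,B_i$ with $i<j$. Each term of $H_j$
contains some $B_i$ or one of its derivatives, so $H_j\in\cS_0$ by induction. By
\eqref{free}, we can choose the initial values of $(\xi^{(j)},\alpha^{(j)})$ so
that the condition of Lemma \ref{lem:solv}(2) holds. Then $B_j\in\cS_0$. This
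determines all terms successively.

5. \emph{Truncation.} For $|y|\le2L$ the truncated sum is uniformly close to
$\us$, and $m$ is close to one. The Taylor remainders in $\tau=\e^2t$ are
multiplied by functions which decay exponentially in $t$. Taylor's formula
therefore gives $|r|\le C\e^{n+1}e^{\eta'|y|}\le C\e^n$.
\end{proof}

\section{Proof of the main result}

We fix $n=20$ in Proposition \ref{prop:app}. Constants may depend on the link
but not on $\e$.

\subsection{Linear estimate along the curved filament}\label{sec:lin}

Let $I=[t_0,t_1]\subset[0,T\e^{-2}]$ have length $|I|\le\tau_0\e^{-2}$, where
$\tau_0\le1$ will be small. Let $z$ be arc length on $\e^{-1}X$ at time $t_0$,
and use it as parameter throughout $I$. Then $\e\partial_s=g\partial_z$ with
$g=1+O(\tau_0)$ and $\partial_zg=O(\e)$. Define
\[
 \mathcal K=\tilde\chi\,\big(\mathcal A+Df(U^a)-A\triangle_y-A\partial_z^2-Df(\us)\big).
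\]
On $|y|\le L$, the operator $\M-A\partial_z^2-\mathcal K$ is the linearization
at $U^a$. By \eqref{tube},
\begin{equation}\label{K}
\begin{aligned}
 \mathcal K&=\tilde\chi\,\big(\partial_z\,b\,\partial_z+\e\mathcal Q_1\partial_z
   +\e\mathcal P+\e^2\mathcal Q_2+\e b_0\big),\\
 \mathcal Pw&=(V-Ak)\cdot\nabla w+D^2f(\us)[U_1,w].
\end{aligned}
\end{equation}
Here $b=(g^2m^{-2}-1)A=O(\tau_0+\e L)$, and
$b_0=D^2f(\us)[B_1,\cdot]=O(e^{\eta'|y|-ct})$. The $\mathcal Q_j$ are
differential operators in $y$ of order $j$. The coefficients of
$\mathcal P,\mathcal Q_1,\mathcal Q_2$ and their $y$-derivatives are
$O(e^{\eta'|y|})$ on the support of $\tilde\chi$.

\begin{proposition}[Linear estimate]\label{prop:lin}
If $\tau_0$ and then $\e$ are small enough, every solution $w\in\Y$ of
$(\M-A\partial_z^2-\mathcal K)w=F$ satisfies
\[ \|w\|_\Y\le C\big(\|w(t_0)\|_\cH+\|F\|_*\big). \]
\end{proposition}

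\begin{proof}
Write $w=a\cdot Z+w^\perp$ with $a=(\psi,w)$, and put
$\nu=\sqrt{\tau_0}+\e^{3/4}$. We use repeatedly that $\e|I|^{1/2}\le\sqrt{\tau_0}$.
The constants in this proof do not depend on $\tau_0$.

1. \emph{Small terms.} We claim that
\begin{equation}\label{Kprime}
 \mathcal Kw=\e\,a\cdot\mathcal PZ+\mathcal K'w,\qquad
 \|\mathcal K'w\|_*\le C\nu\|w\|_\Y .
\end{equation}
Let $\mathcal Q$ be one of $\tilde\chi\mathcal P$, $\tilde\chi\mathcal Q_1$,
$\tilde\chi\mathcal Q_2$, and let $j$ be its order. By \eqref{rates} and the
decay of $\psi$,
\[
 \|\mathcal Qh\|_{H^{-1}_\eta}\le C\e^{-1/4}\|h\|_{H^{j-1}_\eta},\qquad
 |(\psi,\mathcal Qh)|\le C\|h\|_\eta,\qquad \|\mathcal QZ\|_\eta\le C .
\]
Hence the terms $\e\tilde\chi\mathcal Q_1\partial_zw$,
$\e\tilde\chi\mathcal Pw^\perp$ and $\e^2\tilde\chi\mathcal Q_2w^\perp$ are of
type $F_3$, with norm at most $C(\e^{3/4}+\e|I|^{1/2})\|w\|_\Y$. The term
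$\partial_z(\tilde\chi b\,\partial_zw)$ is of type $\partial_zF_2$, with norm at
most $C(\tau_0+\e L)\|w\|_\Y$. The remaining terms are of type $F_1$. For
$\e^2\tilde\chi\mathcal Q_2(a\cdot Z)$ and $\e(\tilde\chi-1)a\cdot\mathcal PZ$
the norm in $\cH$ is at most $C\e^2\|w\|_\cH$, and $\e^2|I|\le\tau_0$. For
$\e\tilde\chi b_0w$ it is at most $C\e^{3/4}e^{-ct}\|w\|_\cH$. This proves
\eqref{Kprime}.

2. \emph{The critical term.} For the first term in \eqref{Kprime} we only have
\begin{equation}\label{crude}
 \|\e\,a\cdot\mathcal PZ\|_*\le C\tau_0\e^{-1}\|w\|_\Y .
\end{equation}
However, the coefficients $V-Ak$ in \eqref{U1} depend neither on $y$ nor on the
fast time $t$. Differentiating \eqref{U1} in these variables gives
\begin{equation}\label{key}
 \M Y=\mathcal PZ\quad\text{at fixed }\tau,\qquad
 Y=(\partial_1U_1,\ \partial_2U_1,\ -\omega^{-1}\partial_tU_1).
\end{equation}
Therefore $\tilde w=w-\e\,a\cdot Y$, with $Y$ evaluated at $\tau=\e^2t$, solves
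\begin{equation}\label{wtilde}
 (\M-A\partial_z^2)\tilde w=F+\mathcal K'w-\e\,a_t\cdot Y-\e^3a\cdot\partial_\tau Y
 +\e A\partial_z^2(a\cdot Y).
\end{equation}

3. \emph{Conclusion.} Since $\partial_zY=O(\e)$ in $L^2_\eta$, the last two
terms in \eqref{wtilde} have $*$-norm at most $C\e\|w\|_\Y$. For the same reason
the map $F'\mapsto(\psi,F')\cdot Y$ is bounded in the $*$-norm. Indeed, the only
extra term is $(\psi,F_2)\cdot\partial_zY$, which is of type $F_1$ because
$\e|I|^{1/2}\le1$. Now $a_t=(\psi,A\partial_z^2w+\mathcal Kw+F)$ by
\eqref{decay}. With \eqref{Kprime} and \eqref{crude} this gives
\[ \|\e\,a_t\cdot Y\|_*\le C\nu\|w\|_\Y+C\e\|F\|_* . \]
Finally $\|\e\,a\cdot Y\|_\Y\le C\nu\|w\|_\Y$. Lemma \ref{lem:energy}, applied to
\eqref{wtilde}, yields
\[ \|w\|_\Y\le C\big(\|w(t_0)\|_\cH+\|F\|_*+\nu\|w\|_\Y\big), \]
and the last term is absorbed if $\nu$ is small.
\end{proof}

We fix $\tau_0$ accordingly. The interval $[0,T\e^{-2}]$ is then covered by a
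number of intervals $I$ which does not depend on $\e$. The spaces $\cH$ for
different $I$ have uniformly equivalent norms.

\subsection{Nonlinear estimate}

For a solution $u$ on $\mathcal T(t_1)$ let $W=U-U^a$. Then
\begin{equation}\label{Weq}
 (\M-A\partial_z^2-\mathcal K)W=\mathcal N(W)-r\quad\text{for }|y|<L,
\end{equation}
where $\mathcal N(W)=f(U^a+W)-f(U^a)-Df(U^a)W$ is $O(|W|^2)$ for $|W|\le1$.

\begin{lemma}[Small errors decay toward the filament]\label{lem:nonlin}
There are $\delta_*,C_*>0$ such that the following holds for small $\e$. If
$t_1\le T\e^{-2}$, if \eqref{init} holds, and if
$\mathfrak m:=\sup_{\mathcal T(t_1)}|W|\le\delta_*$, then
\[ |W|\le(C_*\mathfrak m+C\e)\,e^{-\mu(L-|y|)}\quad\text{on }\mathcal T(t_1). \]
\end{lemma}

\begin{proof}
1. \emph{The core.} Let $\chi(y)$ be a radial cut-off function equal to $1$ for
$|y|\le L-2$ and to $0$ for $|y|\ge L-1$, and put $w=\chi W$. By \eqref{Weq},
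\[
 (\M-A\partial_z^2-\mathcal K)w=\chi\mathcal N(W)-\chi r+[\chi,\mathcal A]W .
\]
As $\chi$ is radial, the commutator is a first order operator in $y$. It is
supported in $L-2\le|y|\le L-1$ and has bounded coefficients. The set $\T$ has
length $O(\e^{-1})$, and $|I|\le\e^{-2}$. Hence the commutator term has $*$-norm
at most $CL^{1/2}e^{-\eta L}\e^{-5/2}\le C\e^5$. The same bound holds for
$\chi r$ and for the part of $\chi\mathcal N(W)$ in $|y|\ge L-2$.

The remaining part $\mathcal N'$ satisfies $|\mathcal N'|\le C|w|^2$, and we
treat it as a term $F_3$. Write $w=a\cdot Z+w^\perp$. Then
$|w|^2\le|a\cdot Z|^2+2\delta_*|w^\perp|$. Since $\psi=O(e^{-2\eta|y|})$, we also
have $|(\psi,\mathcal N')|\le C\|w\|_\eta^2$ for each $z$. Together with
$\sup_z\|w\|_\eta\le C(\|w\|_\cH+\|\partial_zw\|_\cH)$, these inequalities give
\[ \|\mathcal N'\|_*\le C\delta_*\|w\|_\Y+C\e^{-2}\|w\|_\Y^2 . \]
For small $\delta_*$, Proposition \ref{prop:lin} implies on each $I$
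\[ \|w\|_\Y\le C\big(\|w(t_0)\|_\cH+\e^{-2}\|w\|_\Y^2+\e^5\big). \]
By \eqref{init}, $\|w(0)\|_\cH\le C\e^7$. The norm $\|w\|_\Y$ depends
continuously on the right endpoint of $I$. A continuity argument on the finitely
many intervals therefore gives $\|w(t)\|_\cH\le C\e^5$ for $t\le t_1$. By the
local estimate, for every fixed $\rho$,
\begin{equation}\label{core}
 |W|\le C_\rho\,\e^5\quad\text{for }|y|\le\rho,\ 0\le t\le t_1 .
\end{equation}

2. \emph{The far field.} Let $\Theta$ be the maximum of $e^{\mu(L-|y|)}|W|$ on
$\mathcal T(t_1)$, attained at a point $(x_0,t)$ with normal coordinate $y_0$.
If $|y_0|\le\rho_0$, then $\Theta\le C\e$ by \eqref{core} and \eqref{rates}. If
$|y_0|\ge L-M_0-1$, then $\Theta\le e^{\mu(M_0+1)}\mathfrak m$.

In the remaining case we use the original variable $x$, in which
\[
 W_t=A\triangle W+QW-r,\qquad Q=\int_0^1Df(U^a+\lambda W)\,d\lambda .
\]
Choose Cartesian coordinates $(y',z')$ with origin at the foot point of $x_0$ on
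the filament at time $t$, and with axes $e_1,e_2,e_3$ at that point. The
cylinder $\mathcal Z$ of Lemma \ref{lem:far} lies in the tube. On $\mathcal Z$
we have $|y-y'|\le C\e L$ and $|U^a-\us|\le C\e^{3/4}$. Hence
$|Q-Df(\us(y',\cdot))|\le\delta_0$ if $\delta_*$ and $\e$ are small. Lemma
\ref{lem:far}, with \eqref{init} and $|r|\le C\e^{20}$, gives
\[ \Theta\le\tfrac14e^{C\e L}\Theta+C\e^{-4}\e^8, \]
so that $\Theta\le C\e^4$. The assertion follows with $C_*=e^{\mu(M_0+1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

{\bf(1)} Choose $j\in\mathbb N$ with $C_*e^{-\mu j\Lambda}\le\frac12$, and set
$M=j\Lambda$ and $\delta=\delta_*/(4j)$. Let $\mathfrak m(t)$ be the supremum of
$|W|$ on $\mathcal T(t)$. It is continuous in $t$, and $\mathfrak m(0)\le\e^8$.
Suppose that $\mathfrak m(t)\le\delta_*$ for some $t\le t_1$. By Lemma
\ref{lem:nonlin},
\[
 |W|\le\tfrac12\mathfrak m(t)+C\e\quad\text{for }|y|\le L-M
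 \text{ and all times up to }t .
\]
We have $|U^a-\us|\le C\e^{3/4}$ in the tube. Thus (A2) and \eqref{wave} give
\[
 |W(\sigma,y,\cdot)-W(\sigma,y-\Lambda y/|y|,\cdot)|\le\delta+o(1)
 \quad\text{for }L-M\le|y|\le L,
\]
where $o(1)$ refers to $\e\to0$. From any point of this shell, at most $j$ steps
of length $\Lambda$ lead into $|y|\le L-M$. Therefore
\[
 \mathfrak m(t)\le\tfrac12\mathfrak m(t)+j\delta+o(1),\qquad\text{that is,}\qquad
 \mathfrak m(t)\le\tfrac12\delta_*+o(1).
\]
By continuity, $\mathfrak m(t_1)\le\delta_*$ for small $\e$. Now Lemma
\ref{lem:nonlin} gives $|W|\le C\e^{4(1-|y|/L)}$. Together with
$|U^a-\us|\le C\e e^{\eta'|y|}$ this proves \eqref{concl}.

{\bf(2)} Successively on the intervals $I$, solve the semilinear uniformly
parabolic system
\[
 (\M-A\partial_z^2-\mathcal K)w=\tilde\chi\,(\mathcal N(w)-r)
 \quad\text{on }\T\times\R^2,\qquad w|_{t=0}=0 .
\]
As long as $|w|\le\e^3$ on the support of $\tilde\chi$, we have
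\[
 \|\tilde\chi\mathcal N(w)\|_{L^1\cH}\le C\e\|w\|_\Y,\qquad
 \|\tilde\chi r\|_{L^1\cH}\le C\e^{17}.
\]
Proposition \ref{prop:lin} gives $\|w(t)\|_\cH\le C\e^{17}$, and the local
estimate gives $|w|\le C\e^{17}e^{\eta|y|}$. This is $O(\e^9)$ on the support of
$\tilde\chi$. Hence $w$ exists on $[0,T\e^{-2}]$. By \eqref{Weq}, $U=U^a+w$
solves \eqref{RD} in the tube, and $|U-\us|\le C\e^{3/4}$ there. So \eqref{wave}
follows from (A2).
\qed

\section{Localized waves, rings and knots}

\subsection{Localized rotating waves}

\begin{lemma}[Reduction to eigenvalues]\label{lem:loc}
Conditions {\rm(A1), (A6), (A7)} imply {\rm(A2)--(A4)} for all sufficiently
small $\eta_0$.
\end{lemma}

\begin{proof}
Condition (A2) is clear. Put $B=Df(v_\infty)$, and let $\Phi^\infty_\ell$ be the
time $p$ map of $w_t=(A\triangle+B-\ell^2A)w$. By (A1) and (A6), this semigroup
decays exponentially in $L^2$, uniformly in $\ell$. Conjugation with the weight
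perturbs its generator by a first order operator of size $O(\eta)$. Hence
$\Phi_\ell^\infty$ has spectral radius less than one in $L^2_\eta$ for
$0\le\eta\le\eta_0$, if $\eta_0$ is small. We also take $\eta_0$ smaller than
the rate $c$ in (A6).

The coefficient $Df(\us)-B$ decays exponentially. By Duhamel's formula and
parabolic smoothing, $\Phi_\ell-\Phi^\infty_\ell$ is compact on $L^2_\eta$ and
maps this space into $L^2$. Thus the spectrum of $\Phi_\ell$ in $|\zeta|\ge1$
consists of finitely many eigenvalues of finite multiplicity. If
$(\zeta-\Phi_\ell)g=h\in L^2$ with $|\zeta|\ge1$, then
\[ g=(\zeta-\Phi_\ell^\infty)^{-1}\big(h+(\Phi_\ell-\Phi^\infty_\ell)g\big)\in L^2 . \]
So the corresponding spectral subspace lies in $L^2$. It has finite dimension
and is invariant under $e^{t(\cL-\ell^2A)}$. It is therefore spanned by
generalized eigenfunctions of $\cL-\ell^2A$ with $\Re\lambda\ge0$. By (A7) it is
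trivial for $\ell\ne0$. For $\ell=0$ it is spanned by the nonzero eigenfunctions
$\partial_\phi\vs$ and $(\partial_1\pm i\partial_2)\vs$ for the eigenvalues $0$
and $\pm i\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By parabolic regularity, the derivatives of $\us$ decay at the same exponential
rate as $\us-v_\infty$. Hence \eqref{tube} shows that the residual $r_\e$ of
$u_\e$ in \eqref{RD} is $O(\e)$, uniformly on $\R^3$. The difference $w=u-u_\e$
solves
\[
 w_t=(A\triangle+B)w+(Q-B)w-r_\e,\qquad Q=\int_0^1Df(u_\e+\lambda w)\,d\lambda .
\]
By (A1) and (A6) we have $\|e^{t(A\triangle+B)}\|\le C_1e^{-c_1t}$ on
$L^\infty(\R^3)$. Choose $\rho$ large and $\delta_1\le\delta/4$ small, so that
$|Q-B|\le c_1/(2C_1)$ whenever $|w|\le\delta_1$ and $x$ lies outside the tube
$|y|\le\rho$.

Suppose that $\|w\|_\infty\le\delta_1$ on $[0,t_1]$, where $t_1\le T\e^{-2}$.
Then \eqref{init} and \eqref{wave} hold for small $\e$. Theorem
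\ref{thm:main}(1) gives $|w|\le C\e$ for $|y|\le\rho$. By Duhamel's formula,
\[ \sup_{t\le t_1}\|w(t)\|_\infty\le C\e+\tfrac12\sup_{t\le t_1}\|w(t)\|_\infty . \]
Thus $\|w\|_\infty\le2C\e<\delta_1$. By continuity, the solution and this bound
extend to $[0,T\e^{-2}]$.
\end{proof}

For spinning solitons of the cubic-quintic Ginzburg-Landau equation with
$\Re\alpha>0>\Re\delta$, in the notation of \cite{BO1}, condition (A6) follows
from the results of that paper. The planar spectrum computed there supports the
part $\ell=0$ of (A7). The transverse part and (A5) would have to be checked
separately.

\subsection{Consequences of the filament equations}

The following statements hold for exact solutions in $\R^3$ under the hypotheses
of Theorem \ref{thm:loc}. For Archimedean spirals they hold in the sense of
Theorem \ref{thm:main}.

\textbf{Knots and links.} Every smooth framed link is the initial value of a
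solution of \eqref{fil} on some interval $[0,T]$. Indeed, for normal graphs over
the initial curve the first equation is a quasilinear parabolic system. The
second one is then a semilinear parabolic equation for the angle of the frame.
Hence every knot or link type, with every framing, occurs as a filament and
persists for at least $c\e^{-2}$ rotations. Its length decreases at the rate
$\gamma_1\int|k|^2ds$ in the slow time.

\textbf{Rings.} A circle of radius $R$ with constant twist $\theta=n/R$,
$n\in\mathbb Z$, solves \eqref{fil} if it moves along its axis with speed
$\gamma_2/R$ and if
\[
 R(\tau)^2=R(0)^2-2\gamma_1\tau,\qquad \Omega=(\gamma_4n^2+\gamma_5)/R^2 .
\]
This justifies the laws for shrinkage and drift of scroll rings, and for their
frequency $\omega+\e^2\Omega$, for any $T<R(0)^2/(2\gamma_1)$.

\textbf{Equal diffusion.} If $A=aI$, then $\Phi_\ell=e^{-a\ell^2p}\Phi_0$,
$\gamma_1=\gamma_3=a$ and $\gamma_2=0$. So (A4) and (A5) follow from (A3). In
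this case stability of the planar wave alone suffices, and the filament moves by
the curve shortening flow $\partial_\tau X=a\,\partial_s^2X$.

\end{document}
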